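\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A short proof of coarse convexity\\ for free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinkmann proved that every automorphism $\phi$ of a finitely generated
free group satisfies $|\phi^i(w)|\leq K(|w|+|\phi^N(w)|)$ for all words
$w$ and all $0\leq i\leq N$, where $K$ depends only on $\phi$. We give a
short proof of this theorem, including its version for cyclic words and
the computability of $K$.
\end{abstract}

\section*{Introduction}

Our aim is a short proof of the following theorem of Brinkmann
\cite[Theorem~0.1]{Bri03}. We derive it from an estimate for paths in a
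graph (Theorem~\ref{tech}), using only bounded cancellation and the basic
properties of the completely split train track maps of Feighn and Handel
\cite{FH11}.

\begin{thm}\label{main}
Let $\phi$ be an automorphism of a finitely generated free group $F$.
Write $|w|$ for the word length of $w\in F$, and $\|w\|$ for the least
length of a conjugate of $w$. There is a constant $K\geq 1$, computable
from $\phi$, such that for all $w\in F$ and $0\leq i\leq N$,
\begin{enumerate}
\item $\|\phi^i(w)\|\leq K\left(\|w\|+\|\phi^N(w)\|\right)$, and
\item $|\phi^i(w)|\leq K\left(|w|+|\phi^N(w)|\right)$.
\end{enumerate}
\end{thm}

\begin{rem}[Computability]
In \cite{Bri03}, the constant is computed from a given improved relative
train track representative of a power of $\phi$. We need no such input,
because the maps that we use can be constructed algorithmically
\cite{FH18}.
\end{rem}

Theorem~\ref{main} was a key step in the first solution of the conjugacy
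problem for free-by-cyclic groups \cite{BMMV06}. We know of two earlier
proofs. Brinkmann's is an induction through the strata of an improved
relative train track map \cite{BFH00}. It carries along estimates for
hallways with notches, and it treats linear, superlinear and exponential
strata separately. Bridson and Groves \cite[Section~3.14]{BG10} extract
the inequalities, without computability, from their proof of the
quadratic isoperimetric inequality for free-by-cyclic groups.

The proof given here rests on two facts. First, apart from subpaths of
polynomial growth, very little of $\phi^i(w)$ is left when $i$ is far
from $0$ and $N$ (Proposition~\ref{flare}). We prove this for all strata
at once, without counting illegal turns. Second, in the polynomial case,
length along an orbit is within a bounded factor of a \emph{convex}
function (Proposition~\ref{convex}). This comes from comparing two axes
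in a tree, and degrees of growth play no role. Convexity is stronger
than the inequality we are after, and the extra strength lets us finish
by looking only at the longest word among $w,\ldots,\phi^N(w)$. The
resulting estimate has an additive error depending on $N$, which
disappears when we replace $w$ by its powers.

Several ingredients have precedents. The principle that exponential
estimates absorb polynomial errors is Brinkmann's, and
Lemma~\ref{uniform} takes the place of \cite[Proposition~6.2]{Bri00}.
Proposition~\ref{flare} is a form of the flaring behind the relative
hyperbolicity of mapping tori, due to Gautero and Lustig \cite{GL}, Ghosh
\cite{Gho}, and Dahmani and Li \cite{DL}; we prove it directly and do not
use their results. The graph $P$ below is essentially Guerch's graph
$G^*$ \cite{Gue}, a relative of the nonattracting graphs of Handel and
Mosher \cite{HM20}. Our seeds are modeled on the long legal segments of
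\cite{BFH97}. Splitting along a topmost edge, and the associated tree,
are standard in the polynomial case \cite{BFH00,Mac00,KP}. The
comparison of projections in Lemma~\ref{transfer} is as in \cite{Mit98}.

Section~\ref{sec:ct} recalls what we need about train tracks, states
Theorem~\ref{tech}, and deduces Theorem~\ref{main} from it.
Section~\ref{sec:slow} separates polynomial from exponential growth.
Sections~\ref{sec:exp} and~\ref{sec:poly} establish the two facts above,
and Section~\ref{sec:proof} combines them.

\section{Completely split train track maps}\label{sec:ct}

All edges have length one. A \emph{path} is a reduced edge path, possibly
trivial, so its endpoints are vertices. We write $|\sigma|$ for the
length of $\sigma$ and $\bar\sigma$ for its reverse. If $f\colon G\to G$
is a homotopy equivalence of a finite graph that sends vertices to
vertices, then $f_\#(\sigma)$ is the path obtained by reducing
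$f(\sigma)$. We fix a lift $\tilde f$ to the universal cover $\tilde G$,
and we put $\tilde f_\#[x,y]=[\tilde fx,\tilde fy]$.

\begin{lem}[Bounded cancellation \cite{Coo87}]\label{bcc}
There is a computable integer $C=C(f)\geq1$ such that $\tilde fy$ is
within $C$ of $[\tilde fx,\tilde fz]$ whenever $y\in[x,z]$.
Consequently, if $\sigma=\sigma_1\cdots\sigma_n$ is a path in $\tilde G$,
then $\tilde f_\#(\sigma)=\sigma'_1\cdots\sigma'_n$, where for each $l$
either $\sigma_l'$ is $\tilde f_\#(\sigma_l)$ with at most $C$ edges
removed from each end, or $\sigma'_l$ is trivial and
$|\tilde f_\#(\sigma_l)|\leq 2C$.
\end{lem}

To get the second statement from the first, project the images of the
endpoints of $\sigma_1,\ldots,\sigma_l$ to $\tilde f_\#(\sigma)$, and let
$\sigma'_l$ end at the projection that is farthest along.

A decomposition $\sigma=\sigma_1\cdot\ldots\cdot\sigma_n$ is a
\emph{splitting} if $f^k_\#(\sigma_1)\cdots f^k_\#(\sigma_n)$ is reduced
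for all $k\geq0$. A \emph{Nielsen path} is a nontrivial path fixed by
$f_\#$. We abbreviate \emph{indivisible Nielsen path} to INP; fixed edges
do not count as INPs.

A relative train track map \cite{BH92} preserves a filtration
$\emptyset=G_0\subset G_1\subset\cdots$ of $G$. Each stratum
$H_r=\overline{G_r\setminus G_{r-1}}$ is exponentially growing (EG),
nonexponentially growing (NEG), or a zero stratum. The \emph{height} of a
path is the least $r$ such that it lies in $G_r$. If $E$ is an edge of an
EG stratum $H_r$, then the number of edges of $H_r$ in $f^k_\#(E)$ tends
to infinity, and $f^k_\#(E)$, being $r$-legal, contains no INP of
height~$r$.

A path is \emph{completely split} if it has a splitting whose
\emph{terms} are edges of EG or NEG strata, INPs, exceptional paths, or
maximal subpaths in zero strata that are taken, that is, that occur as
such in an iterate of an EG or NEG edge. We count trivial paths as
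completely split. All that matters about exceptional paths is
contained in (\ref{ct:inp}) below. The next theorem collects
Definition~4.7, Theorem~4.28, Corollary~4.19 and Lemmas 4.6, 4.11, 4.15,
4.21 and 4.25 of \cite{FH11}, together with Theorem~1.1 and Section~3 of
\cite{FH18}.

\begin{thm}[Feighn--Handel]\label{ct}
Given an automorphism $\phi$ of a free group of finite rank at least two,
one can compute a relative train track map $f\colon G\to G$, called a CT,
that represents the outer class of a positive power of $\phi$ and has the
following properties.
\begin{enumerate}
\item\label{ct:neg} An NEG stratum $H_r$ is a single edge $E$ with fixed
endpoints. Suitably oriented, it satisfies $f(E)=E\cdot u_E$, where $u_E$
is a closed, completely split, possibly trivial path in $G_{r-1}$.
\item\label{ct:inp} Every Nielsen path is a concatenation of fixed edges
and INPs. If $H_r$ is EG, then up to reversal there is at most one INP
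$\rho$ of height $r$, and $\rho$ and $\bar\rho$ begin with distinct
oriented edges of $H_r$. All other INPs, and all exceptional paths, have
the form $Ew^n\bar E'$, where $w$ is a closed Nielsen path and $E,E'$ are
NEG edges for which $u_E,u_{E'}$ are nonzero powers of $w$.
\item\label{ct:zero} A zero stratum is a tree without fixed vertices, and
every other edge that meets it is EG.
\item\label{ct:image} Complete splittings are unique. If $\sigma$ is
completely split, then so is $f_\#(\sigma)$, and its terms are obtained
by completely splitting the images of the terms of $\sigma$.
\item\label{ct:eventual} For every path $\sigma$, some $f^k_\#(\sigma)$
is completely split.
\end{enumerate}
\end{thm}

Part (\ref{ct:eventual}) gives no control over $k$, and we will apply it
to only finitely many paths.

\begin{rem}\label{effective}
Complete splittings can be recognized algorithmically. An INP of EG
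height $r$ has the form $\alpha\bar\beta$, where $\alpha$ and $\beta$ are
initial segments of iterates of edges of $H_r$, and Lemma~\ref{bcc}
bounds the number of edges of $H_r$ in them (see
\cite[Lemma~5.11]{BH92}). Hence these INPs can be listed. The taken paths
are found by applying $f_\#$ to the EG and NEG edges, and then to the
paths in zero strata that appear, until nothing new appears. Finally, a
decomposition into possible terms is a splitting exactly when the turns
between them are legal (see \cite[Lemma~4.11]{FH11}), which is a finite
check.
\end{rem}

We write $X\preceq Y$ if $X\leq cY$ for a constant $c$ that depends only
on the map under discussion and can be computed from it. We write
$X\asymp Y$ if $X\preceq Y\preceq X$. Here is the estimate that we will
prove.

\begin{thm}\label{tech}
Given a CT, one can compute a positive iterate $f$ of it and an integer
$m\geq 0$ such that, for all paths $\sigma$ and all $0\leq i\leq N$,
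\[
 |f^i_\#(\sigma)|\preceq|\sigma|+|f^N_\#(\sigma)|+N^{m+1}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $F$ has rank at least two and that lengths are
measured in a basis. Let $f$ be as in Theorem~\ref{tech}, representing
$\phi^k$. Represent the conjugacy class of $w\neq1$ by a cyclically
reduced closed path $\sigma$. As $n\to\infty$, the ratio
$|f^j_\#(\sigma^n)|/n$ tends to the length of the cyclic reduction of
$f^j_\#(\sigma)$, which is comparable to $\|\phi^{kj}(w)\|$. Apply
Theorem~\ref{tech} to $\sigma^n$, divide by $n$, and let $n\to\infty$.
The term $N^{m+1}$ disappears, and we obtain the first inequality for
$\phi^k$. It follows for $\phi$, because rounding $i$ and $N$ down to
multiples of $k$ changes lengths by a bounded, computable factor.

For the second inequality we argue as in \cite{Bri03}. Extend $\phi$ to
$F*\langle z\rangle$ by fixing $z$, so that
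$\|\phi^j(zw)\|=|\phi^j(w)|+1$. If the first inequality holds for the
extension with constant $K$, then for $w\neq1$ we get
\[
 |\phi^i(w)|\leq K\left(|w|+|\phi^N(w)|+2\right)
 \leq 2K\left(|w|+|\phi^N(w)|\right).\qedhere
\]
\end{proof}

\section{Terminology and an example}\label{sec:slow}

Let $P$ be a finite graph, not necessarily connected, with oriented edges
$E_1,\ldots,E_m$. Let $P_r$ consist of all the vertices and the edges
$E_1,\ldots,E_r$. We call $g\colon P\to P$ \emph{triangular} if it fixes
the vertices and there are splittings $g(E_r)=E_r\cdot u_r$, where $u_r$
is a closed, possibly trivial path in $P_{r-1}$. By induction on $r$, the
map $g_\#$ permutes the paths in $P_r$, with
$g_\#^{-1}(E_r)=E_r\,g_\#^{-1}(\bar u_r)$. Moreover,
\begin{equation}\label{ray}
 g^j_\#(E_r)=E_r\,u_r\,g_\#(u_r)\cdots g^{j-1}_\#(u_r)\qquad(j\geq1)
\end{equation}
without cancellation. Induction on $r$ gives
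\begin{equation}\label{poly}
 |g_\#^{-1}(\sigma)|\preceq|\sigma|
 \quad\text{and}\quad
 |g^j_\#(\sigma)|\preceq(1+j)^m|\sigma|\qquad(j\geq0).
\end{equation}

Now let $f\colon G\to G$ be a CT. Working up through the filtration, call
an NEG edge $E$ \emph{slow} if $u_E$ is a possibly trivial concatenation
of slow edges and INPs of EG height, with either orientation. All other
NEG edges, and all EG edges, are \emph{fast}.

Let $P$ be the graph whose vertices are the fixed vertices of $G$, with
one edge for each slow edge and one for each INP of EG height. Order its
$m$ edges by height. The natural map $P\to G$ is injective on vertices,
and it is an immersion by Theorem~\ref{ct}(\ref{ct:inp}). We call the
images of paths in $P$ \emph{slow paths}. The map $f$ induces a
triangular map $g\colon P\to P$, and lengths in $P$ and in $G$ are
comparable. Thus $f_\#$ permutes the slow paths, and (\ref{poly}) holds
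for them. Since $f_\#$ is injective on paths with fixed endpoints, such a
path is slow as soon as one of its iterates is.

\begin{ex}
Consider the map of a rose given by
\[
 x\mapsto xy,\quad y\mapsto yxy,\quad b\mapsto b\rho,\quad
 c\mapsto cb,\quad d\mapsto dx,
\]
where $\rho=xy\bar x\bar y$ is an INP. The edges $x,y,d$ are fast, and
$P$ is a rose with petals $\rho,b,c$. The slow path $b\bar\rho^{\,n}$
shrinks for $n$ steps before it starts to grow. It crosses fast edges,
which is why we will count fast edges only when they occur as terms of a
complete splitting.
\end{ex}

A \emph{fast term} is a term that consists of a single fast edge.

\begin{lem}\label{terms}
A nontrivial completely split path without fast terms is slow or lies in
a zero stratum. If $E$ is a fast edge, then the number of fast terms of
$f^k_\#(E)$ tends to infinity with $k$.
\end{lem}

\begin{proof}
In a path $Ew^n\bar E'$ as in Theorem~\ref{ct}(\ref{ct:inp}), the Nielsen
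path $w$ is lower than $E$ and $E'$, and if $w$ is slow then so are $E$
and $E'$. By induction on height, all Nielsen paths and exceptional paths
are slow. So a term that is not fast is slow or lies in a zero stratum.
By Theorem~\ref{ct}(\ref{ct:zero}), a term in a zero stratum can only be
adjacent to fast terms. This proves the first claim.

If $E$ lies in an EG stratum $H_r$, then $f^k_\#(E)$ contains no INP of
height $r$. Hence each of its edges in $H_r$ is a term, and the second
claim follows. If $E$ is NEG, then $u_E$ has fixed endpoints and is not
slow, so it has a fast term, and we conclude by induction on height.
\end{proof}

We now replace $f$ and $g$ by an iterate for which \emph{the image of
every fast edge has at least three fast terms}. This is the iterate in
Theorem~\ref{tech}. The words slow, fast and completely split keep their
meaning, and $g$, with edge images reduced, is still triangular. From now
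on, $C$ is the cancellation constant of the new map $f$.

\section{Paths of exponential growth}\label{sec:exp}

We measure a path $\sigma$ in two ways. Let $e(\sigma)$ be the least
number of pieces in a decomposition of $\sigma$ into single edges and
subpaths of slow paths. This number is subadditive, and it does not
increase on passing to a subpath. A \emph{seed} is a completely split
path with at least $2C$ fast terms. Let $s(\sigma)$ be the largest number
of nonoverlapping subpaths of $\sigma$ that are seeds, and call $\sigma$
\emph{seedless} if $s(\sigma)=0$. We use the same language for lifts to
$\tilde G$.

If $\kappa\subset\tilde G$ is a seed, let $\kappa^+$ be
$\tilde f_\#(\kappa)$ with $C$ edges removed from each end. It retains at
least $6C-2C$ fast terms, so it contains two nonoverlapping seeds. By
Lemma~\ref{bcc}, if a path $\sigma$ contains nonoverlapping seeds
$\kappa_1,\kappa_2,\ldots$, then $\tilde f_\#(\sigma)$ contains
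$\kappa_1^+,\kappa_2^+,\ldots$, without overlap and in the same order. In
particular,
\begin{equation}\label{double}
 s(f_\#(\sigma))\geq2s(\sigma).
\end{equation}
Comparing this with (\ref{poly}), we see that \emph{slow paths are
seedless}.

A seedless subpath $\tau$ of a completely split path contains fewer than
$2C$ of the fast terms. Deleting them leaves at most $2C$ pieces, each
contained in a slow path or in a zero stratum by Lemma~\ref{terms}. Hence
\begin{equation}\label{seedless}
 e(\tau)\leq R_0:=2C\,(1+\text{number of edges of }G).
\end{equation}
Put $R=2R_0+1$. The point of the next lemma is that $R$ does not depend
on~$n$.

\begin{lem}\label{uniform}
For every $n$ one can compute $M\geq1$ with the following property. If
$e(\sigma)\leq n$ and $j\geq M$, then every seedless subpath $\tau$ of
$f^j_\#(\sigma)$ has $e(\tau)\leq R$.
\end{lem}

\begin{proof}
A subpath of a slow path is slow up to boundedly many edges at its ends.
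So we can write
\[
 \sigma=\tau_0\gamma_1\tau_1\cdots\gamma_q\tau_q,
\]
where $q\leq n$, the $\gamma_l$ are slow, and $\sum|\tau_l|\leq B$ for
some $B$ computable from $n$. We find an exponent $M(q,B)$ that works for
all paths of this form, by induction on $q$ and for all $B$ at once.

Choose $k\geq 1$ such that, for each of the finitely many paths $\alpha$
of length at most $B$,
\begin{itemize}
\item $f^k_\#(\alpha)$ is completely split, and
\item $s(f^k_\#(\alpha))\geq3$ if $\alpha$ has fixed endpoints and is not
slow.
\end{itemize}
Such a $k$ exists by Theorem~\ref{ct}(\ref{ct:eventual}) and
Lemma~\ref{terms}, and Remark~\ref{effective} lets us find it. By
(\ref{seedless}), we may take $M(0,B)=k$.

Let $q\geq1$. Using (\ref{poly}), choose $B'$ such that
$|f^k_\#(\gamma)|>2C(f^k)$ for all slow paths $\gamma$ longer than $B'$.
If some $|\gamma_l|\leq B'$, treat $\tau_{l-1}\gamma_l\tau_l$ as a single
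piece. If $\tau_l$ is slow for some $0<l<q$, treat
$\gamma_l\tau_l\gamma_{l+1}$ as a single slow path. In both cases the
exponent $M(q-1,B+B')$ works. We show that in the remaining case the
exponent $k$ works.

Lift $\sigma$ to $\tilde G$, and write $\sigma^j,\tau_l^j,\gamma_l^j$ for
the images under $\tilde f^j_\#$. Lemma~\ref{bcc}, applied to $f^k$,
gives $\sigma^k=\tau'_0\gamma'_1\cdots\gamma_q'\tau'_q$, where
$\gamma'_l$ is a nontrivial subpath of $\gamma^k_l$. Let $0<l<q$. The set
$\gamma_l^k\cup\tau'_l\cup\gamma^k_{l+1}$ is connected, so it contains
$\tau^k_l$. The slow paths $\gamma^k_l$ and $\gamma^k_{l+1}$ meet
$\tau^k_l$ in an initial and a terminal segment, both seedless. Therefore
the middle one of three nonoverlapping seeds in $\tau^k_l$ lies in
$\tau'_l$.

Applying the operation $\kappa\mapsto\kappa^+$ repeatedly, we find for
each $j\geq k$ nonoverlapping seeds $\kappa_1,\ldots,\kappa_{q-1}$, in
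this order along $\sigma^j$, with $\kappa_l\subset\tau^j_l$. Let
$\kappa_0\in\tau_0^j$ and $\kappa_q\in\tau^j_q$ be the endpoints of
$\sigma^j$. A seedless subpath $\tau$ of $\sigma^j$ lies in the convex
hull of $\kappa_{l-1}\cup\kappa_l$ for some $l$, and hence in the subtree
$\tau^j_{l-1}\cup\gamma^j_l\cup\tau^j_l$. By (\ref{seedless}), we have
$e(\tau)\leq R_0+1+R_0$.
\end{proof}

Fix $n=2(R+1)$, and let $M$ be the corresponding exponent.

\begin{prop}\label{flare}
For all paths $\sigma$ and all $0\leq i\leq N$,
\[
 e(f^i_\#(\sigma))\preceq
 2^{-i/M}|\sigma|+2^{-(N-i)}|f^N_\#(\sigma)|+1.
\]
\end{prop}

\begin{proof}
Any path $\rho$ can be cut into at most $e(\rho)/n+1$ subpaths with
$e\leq n$. By Lemma~\ref{bcc}, $f^M_\#(\rho)$ is a concatenation of
equally many paths $\rho'$, each trivial or contained in the image of one
of these subpaths. Read $\rho'$ from left to right, and cut whenever the
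part read since the last cut contains a seed. This yields at most
$s(\rho')+1$ pieces, each seedless once its last edge is deleted. By
Lemma~\ref{uniform}, $e(\rho')\leq(R+1)(s(\rho')+1)$. Summing, we get
\[
 e(f^M_\#(\rho))\leq\tfrac12e(\rho)+(R+1)\left(s(f^M_\#(\rho))+1\right).
\]

Put $\sigma_j=f^j_\#(\sigma)$. By (\ref{double}), we have
$s(\sigma_j)\leq2^{-(N-i)}|\sigma_N|$ for all $j\leq i$. Write $i=qM+r$
with $0\leq r<M$. Applying the last display $q$ times gives
\[
 e(\sigma_i)\leq2^{-q}e(\sigma_r)
 +2(R+1)\left(2^{-(N-i)}|\sigma_N|+1\right),
\]
and $e(\sigma_r)\leq|\sigma_r|\preceq|\sigma|$.
\end{proof}

\section{Maps of polynomial growth}\label{sec:poly}

This section uses nothing but the definition of a triangular map and its
consequences (\ref{ray}) and (\ref{poly}).

\begin{prop}\label{convex}
Let $g\colon P\to P$ be triangular. For every path $\sigma$ in $P$ there
is a convex function $\Lambda\colon\mathbb Z\to[0,\infty)$ such that
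$|g^j_\#(\sigma)|\asymp\Lambda(j)$ for all $j\in\mathbb Z$, with
constants independent of $\sigma$.
\end{prop}

\begin{proof}
Say that $\sigma$ has \emph{level $r$} if $\sigma=A\gamma\bar B$, where
$\gamma\subset P_r$ and each of the \emph{ends} $A,B$ is either trivial
or an edge $E_n$ with $n>r$ and $u_n\subset P_r$. Such an edge is
\emph{active} if $u_n$ crosses $E_r$. Every path has level $m$, and paths
of level $0$ are fixed by $g_\#$. We use induction on $r$ and, for fixed
$r\geq1$, on the number of active ends. There are $3m$ stages, so the
constants stay uniform. Put $L_j=|g^j_\#(\sigma)|$.

\medskip\noindent\emph{No active end.}
Cut $\sigma$ before each occurrence of $E_r$ and after each occurrence of
$\bar E_r$, as in \cite[Lemma~4.1.4]{BFH00}. Each piece
$A'\gamma'\bar B'$ has level $r-1$. For $j\in\mathbb Z$, its image under
$g^j_\#$ is a nontrivial path $A'\gamma''\bar B'$ with
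$\gamma''\subset P_{r-1}$. At each cut, exactly one of the two adjacent
pieces leaves the cut point along $E_r$, and the same holds for their
images. So the images do not cancel, and we can add up the convex
functions of the pieces without changing the constants. In particular,
the proposition now holds for all paths in $P_r$.

\medskip\noindent\emph{An active end.}
Reversing $\sigma$ if necessary, assume that $A$ is active. In the
universal cover of the relevant component of $P$, lift $\sigma$ to
$[p,q]$ and $\gamma$ to $[x,y]\subset[p,q]$. Let $a$ and $b$ be the lifts
of $g$ that fix $p$ and $q$, respectively. We regard them as permutations
of the vertices. They normalize the deck group, and $t=ba^{-1}$ is a deck
transformation. For $j\in\mathbb Z$, define a metric on the vertices by
\[
 d_j(v,w)=d(a^jv,a^jw)=d(b^jv,b^jw).
\]
This is the length of the $g^j_\#$-image of the path covered by $[v,w]$.
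Thus $L_j=d_j(p,q)\geq1$.

Let $Z$ be the component of the preimage of $P_r$ that contains $[x,y]$.
Collapse all its edges except the lifts of $E_r$ to obtain a tree $T$.
Since $g_\#$ permutes the paths in $P_r$ and in $P_{r-1}$, and
$g(E_r)=E_ru_r$, both $a$ and $b$ induce automorphisms of $T$. Here $a$
sends the lift of $E_r$ with initial vertex $z$ to the lift with initial
vertex $az$, and likewise for $b$. Hence, for vertices $v,w\in Z$,
\begin{equation}\label{sep}
 d_j(v,w)\geq d_j(v,z)\quad
 \text{if the lift of $E_r$ starting at $z$ separates $v$ from $w$.}
\end{equation}

By (\ref{ray}), the points $x,ax,a^2x,\ldots$ lie in order on a ray. As
$A$ is active, $a$ translates $T$ along an axis $X$ through the image of
$x$, by a bounded amount $\alpha\geq1$. The edges of $X$ lie in order on
a line $\hat X\subset Z$. Choose a lift $\epsilon$ of $E_r$ in $[x,ax]$,
with initial vertex $z$, and put
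\[
 \epsilon_j=a^{-j}\epsilon,\qquad z_j=a^{-j}z,\qquad y_j=b^{-j}y.
\]
The distances $d_j(p,z_j)=d(p,z)$ and $d_j(y_j,q)=d(y,q)$ are bounded, so
\begin{equation}\label{ends}
 L_j\asymp1+d_j(z_j,y_j).
\end{equation}

Suppose first that $a$ and $b$ commute. Then $t$ commutes with $a$, so it
preserves $X$ and its orientation. Thus $t$ acts on $\hat X$ as a
translation, possibly trivial. Since $z\in\hat X$, the function
$d_j(z_j,y_j)=d(t^jz,y)$ is convex in $j$, and we are done by
(\ref{ends}).

Suppose now that $a$ and $b$ do not commute. We claim that, in $T$, the
projections of all the $y_j$ to $X$ lie in a segment of bounded length.
If $B$ is not active, then all $y_j$ have the same image in $T$. If $B$
is active, then their images lie on the axis $Y$ of $b$, whose
translation length $\beta$ is bounded. If $X\cap Y$ had more than
$\alpha+\beta$ edges, then a commutator of $a$ and $b^{\pm1}$ would fix
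an edge of $T$. This commutator is a deck transformation, so it would be
trivial. This proves the claim.

The projections therefore lie between $\epsilon_k$ and $\epsilon_{k+c}$,
for some $k\in\mathbb Z$ and some bounded $c\geq1$. Put
$h(n)=d(z,a^nz)$, so that $d_j(z_j,z_l)=h(j-l)$. If $j<k$, then
$\epsilon_k$ separates $z_j$ from $y_j$, and if $j>k+c$, then
$\epsilon_{k+c}$ does. By (\ref{sep}) and (\ref{ends}), we get
$h(j-k)\preceq L_j$ in the first case and $h(j-k-c)\preceq L_j$ in the
second. Since $h(0)=0$ and
\[
 h(n+1)\leq d(z,az)+d(az,a^{n+1}z)\preceq1+h(n),
\]
it follows that $h(j-k)\preceq L_j$ for all $j$. Now $d_j(p,z_k)$ differs
from $h(j-k)$ by a bounded amount, so the triangle inequality for $d_j$
yields
\[
 L_j\asymp1+h(j-k)+d_j(z_k,q).
\]
The path covered by $[z_k,q]$ has level $r$ and one active end fewer than
$\sigma$, so the last summand is comparable to a convex function.

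It remains to treat $h$. Put $\ell_n=d_n(z,az)\geq1$. The points $a^nz$
lie in order on $\hat X$, so for $n\geq0$ we have
\[
 h(n)=\ell_0+\cdots+\ell_{n-1},\qquad h(-n)=\ell_{-1}+\cdots+\ell_{-n}.
\]
The segment $[z,az]$ covers a path of bounded length in $P_r$, for which
the proposition is already known. Hence
$\ell_{n'}\preceq\ell_0+\ell_n\preceq\ell_n$ whenever $n'$ lies between
$0$ and $n$. Replacing each $\ell_n$ by the maximum of these $\ell_{n'}$
changes $h$ by a bounded factor and makes it convex.
\end{proof}

\section{Proof of the main estimate}\label{sec:proof}

We return to the map $f\colon G\to G$ fixed in Section~\ref{sec:slow}.
Given a path $\sigma$, put $L_j=|f^j_\#(\sigma)|$ and
$e_j=e(f^j_\#(\sigma))$. We first apply Proposition~\ref{convex} to each
slow piece of $f^i_\#(\sigma)$, at a polynomial cost per piece.

\begin{lem}\label{transfer}
There is a computable integer $K_1\geq1$, independent of $\sigma$, such
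that for $0\leq k<i<l$ and $\theta=(i-k)/(l-k)$,
\[
 L_i\leq K_1\left((1-\theta)L_k+\theta L_l+(l-k)^{m+1}e_i\right).
\]
\end{lem}

\begin{proof}
Call two lifts of fixed vertices to $\tilde G$ \emph{equivalent} if the
path between them is slow. This is an equivalence relation, because
$P\to G$ is an immersion that is injective on vertices. Since $\tilde f$
permutes the lifts of fixed vertices and $f_\#$ permutes the slow paths,
$\tilde f$ permutes the equivalence classes. The convex hull of a class
$Q$ is made of lifts of the images of edges of $P$. Let $D$ be the total
length in $G$ of the edges of $P$. Then every point of the hull is within
$D$ of $Q$, and every edge of $\tilde G$ lies in the hulls of at most $D$
classes.

Lift $\sigma$ to $[x_0,y_0]$, and put $x_j=\tilde f^jx_0$ and
$y_j=\tilde f^jy_0$. For a class $Q$, let $\lambda_j(Q)$ be the length of
the intersection of $[x_j,y_j]$ with the hull of $Q_j=\tilde f^j(Q)$.
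Then
\begin{equation}\label{mult}
 \sum_Q\lambda_j(Q)\leq DL_j.
\end{equation}

Fix $Q$, and choose $p_j,q_j\in Q_j$ within $D$ of the projections of
$x_j,y_j$ to the hull of $Q_j$. Then $d(p_j,q_j)$ differs from
$\lambda_j(Q)$ by at most $2D$. The point $p_j$ is within $D$ of
$[x_j,v]$ for every $v\in Q_j$. As $\tilde f$ maps $Q_j$ onto $Q_{j+1}$,
Lemma~\ref{bcc} shows that $\tilde fp_j$ is at bounded distance from
$[x_{j+1},p_{j+1}]$. Also, $p_{j+1}$ is within $D$ of
$[x_{j+1},\tilde fp_j]$. Both points are therefore close to the median of
$x_{j+1},\tilde fp_j,p_{j+1}$, so that $d(\tilde fp_j,p_{j+1})\preceq1$.
The path between them is slow, and summing (\ref{poly}) gives
\[
 d(\tilde f^{j-k}p_k,p_j)\preceq(l-k)^{m+1}\qquad(k\leq j\leq l).
\]
The same holds for the $q_j$. So for $k\leq j\leq l$, the number
$\lambda_j(Q)$ differs from the length of $\tilde f^{j-k}_\#[p_k,q_k]$ by
at most a constant times $(l-k)^{m+1}$. Proposition~\ref{convex}, applied
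to the slow path $[p_k,q_k]$, yields
\[
 \lambda_i(Q)\preceq(1-\theta)\lambda_k(Q)+\theta\lambda_l(Q)+(l-k)^{m+1}.
\]
By the definition of $e_i$, there is a set of at most $e_i$ classes $Q$
such that the hulls of the $Q_i$ cover all but at most $e_i$ edges of
$[x_i,y_i]$. Sum over this set and use (\ref{mult}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
It suffices to consider an index $i$ for which $L_i$ is largest among
$L_0,\ldots,L_N$, and we may assume that $0<i<N$. Put
$\delta=\min\{i,N-i\}$, and apply Lemma~\ref{transfer} with
\[
 k=\max\{0,\,i-2K_1\delta\},\qquad l=\min\{N,\,i+2K_1\delta\}.
\]
If $\delta=i$, then $k=0$, and either $l=N$ or $K_1\theta<\frac12$. If
$\delta=N-i$, then $l=N$, and either $k=0$ or $K_1(1-\theta)<\frac12$.
Since $L_k,L_l\leq L_i$, in all cases we obtain
\[
 L_i\leq K_1(L_0+L_N)+\tfrac12L_i+K_1(4K_1\delta)^{m+1}e_i.
\]
By Proposition~\ref{flare}, $e_i\preceq2^{-\delta/M}(L_0+L_N)+1$. As
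$\delta^{m+1}2^{-\delta/M}$ is bounded and $\delta\leq N$, we conclude
that $L_i\preceq L_0+L_N+N^{m+1}$.
\end{proof}

\begin{thebibliography}{BMMV06}

\bibitem[BFH97]{BFH97}
M.~Bestvina, M.~Feighn, and M.~Handel.
Laminations, trees, and irreducible automorphisms of free groups.
\emph{Geom. Funct. Anal.} 7 (1997), 215--244.

\bibitem[BFH00]{BFH00}
M.~Bestvina, M.~Feighn, and M.~Handel.
The Tits alternative for $\mathrm{Out}(F_n)$. I. Dynamics of
exponentially-growing automorphisms.
\emph{Ann. of Math.} 151 (2000), 517--623.

\bibitem[BH92]{BH92}
M.~Bestvina and M.~Handel.
Train tracks and automorphisms of free groups.
\emph{Ann. of Math.} 135 (1992), 1--51.

\bibitem[BMMV06]{BMMV06}
O.~Bogopolski, A.~Martino, O.~Maslakova, and E.~Ventura.
The conjugacy problem is solvable in free-by-cyclic groups.
\emph{Bull. London Math. Soc.} 38 (2006), 787--794.

\bibitem[BG10]{BG10}
M.~R. Bridson and D.~Groves.
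The quadratic isoperimetric inequality for mapping tori of free group
automorphisms.
\emph{Mem. Amer. Math. Soc.} 203 (2010), no.~955. arXiv:0802.1323.

\bibitem[Bri00]{Bri00}
P.~Brinkmann.
Hyperbolic automorphisms of free groups.
\emph{Geom. Funct. Anal.} 10 (2000), 1071--1089.

\bibitem[Bri03]{Bri03}
P.~Brinkmann.
Dynamics of free group automorphisms. arXiv:math/0308199.

\bibitem[Coo87]{Coo87}
D.~Cooper.
Automorphisms of free groups have finitely generated fixed point sets.
\emph{J. Algebra} 111 (1987), 453--456.

\bibitem[DL19]{DL}
F.~Dahmani and R.~Li.
Relative hyperbolicity for automorphisms of free products and free
groups. arXiv:1901.06760.

\bibitem[FH11]{FH11}
M.~Feighn and M.~Handel.
The recognition theorem for $\mathrm{Out}(F_n)$.
\emph{Groups Geom. Dyn.} 5 (2011), 39--106.

\bibitem[FH18]{FH18}
M.~Feighn and M.~Handel.
Algorithmic constructions of relative train track maps and CTs.
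\emph{Groups Geom. Dyn.} 12 (2018), 1159--1238.

\bibitem[GL07]{GL}
F.~Gautero and M.~Lustig.
The mapping-torus of a free group automorphism is hyperbolic relative to
the canonical subgroups of polynomial growth. arXiv:0707.0822.

\bibitem[Gho18]{Gho}
P.~Ghosh.
Relative hyperbolicity of free-by-cyclic extensions. arXiv:1802.08570.

\bibitem[Gue22]{Gue}
Y.~Guerch.
North-South type dynamics of relative atoroidal automorphisms of free
groups on a relative space of currents. arXiv:2203.04112.

\bibitem[HM20]{HM20}
M.~Handel and L.~Mosher.
Subgroup decomposition in $\mathrm{Out}(F_n)$.
\emph{Mem. Amer. Math. Soc.} 264 (2020), no.~1280.

\bibitem[KP25]{KP}
M.~Kudlinska and H.~Petyt.
Largest acylindrical actions of free-by-cyclic groups. arXiv:2512.05293.

\bibitem[Mac00]{Mac00}
N.~Macura.
Quadratic isoperimetric inequality for mapping tori of polynomially
growing automorphisms of free groups.
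\emph{Geom. Funct. Anal.} 10 (2000), 874--901.

\bibitem[Mit98]{Mit98}
M.~Mitra.
Cannon--Thurston maps for trees of hyperbolic metric spaces.
\emph{J. Differential Geom.} 48 (1998), 135--164.

\end{thebibliography}

\end{document}
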